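# Positivity of the log canonical bundle under local Torelli, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green, Griffiths and Robles proved that $K_X+Z$ is nef and big when a variation of Hodge structure on $X\setminus Z$ satisfies logarithmic local Torelli. We give a short proof that uses only smooth metrics, the Schwarz lemma and the maximum principle. The same method gives their ampleness theorem for surfaces. It also gives a corrected form of their Gauss map criterion for ampleness, without its two auxiliary hypotheses.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $d$, and let $Z=\sum Z_i$ be a simple normal crossing divisor. Suppose $B=X\setminus Z$ carries a polarized integral variation of Hodge structure, effective of weight $n$. The local monodromies are taken to be unipotent. This is implicit in [GGR], and it is necessary (Example 2).

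Let $(\mathcal V,\nabla,F)$ be the canonical extension to $X$. Put $E^p=F^p/F^{p+1}$, $E=\bigoplus E^p$ and $T=T_X(-\log Z)$. The connection induces
$$\theta:T\to\operatorname{End}E .$$
*Local Torelli* means that $\theta$ is injective on every fibre. Writing line bundles additively, set
$$M=K_X+Z,\qquad L=\sum_{p=1}^n\det F^p,\qquad \Lambda=\sum_{p\ge (n+1)/2}\det F^p,$$
and let $c=\sum_p(p-\tfrac n2)^2\operatorname{rk}E^p$.

The main theorem [GGR, Theorems 1.17 and 3.1] is the first assertion below.

**Theorem A.** *If local Torelli holds, then $M$ is nef and big. Moreover $cM-L$ is nef.*

The complete proof occupies §§2–3. The later sections treat the other two theorems of [GGR].

On each stratum of $Z$, let $W$ be the monodromy weight filtration and $\Phi^0$ the period map of $\operatorname{Gr}^W\mathcal V$. On $B$, let $\Phi^0$ be the usual period map. Call a closed irreducible subvariety of $X$ *vertical* if $\Phi^0$ is constant on it. Along a vertical curve the bundle $\operatorname{Gr}^W\operatorname{End}E$ is flat, so there is a Gauss map $\gamma(x)=\operatorname{Gr}^W\theta(T_x)$. Details are in §§4–5.

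**Theorem B.** *If local Torelli holds, the following are equivalent:*

1. *$M$ is ample;*
2. *$M\cdot C>0$ for every curve $C$;*
3. *$\gamma$ is nonconstant on every vertical curve.*

Theorem 1.18 of [GGR] uses only the weight $-1$ component of $\gamma$. It also assumes that the cone of curves is finitely generated and that $\Phi^0$ has constant rank. Its "only if" half is false as printed (Example 1). In §6 we recover the "if" half, and the equivalence in the situation for which [GGR] construct their Gauss map.

**Theorem C** ([GGR, Theorem 1.12]). *Suppose $d=2$ and the period map is an immersion on $B$. Then there is an effective divisor $G$, supported on the vertical components of $Z$, such that $m\Lambda-G$ is ample for all $m\gg0$.*

### Earlier proofs

The difficulty in Theorem A lies in curves contained in $Z$, where the Hodge metric is not defined. The proof in [GGR] uses the theory of singular Chern forms and their restrictions to strata, which rests on [CKS].

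The theorem also follows from work of Zuo [Z] and Brunebarbe [B1]. The most direct proofs of nefness that I know are those of Fujino–Fujisawa [FF] and Brunebarbe [B2]. They extend the curvature to a positive current and show that its Lelong numbers vanish, using [CKS] or the theory of tame harmonic bundles. One then needs either Demailly's approximation theorem [D], or Skoda's theorem, Nadel vanishing and Castelnuovo–Mumford regularity [FF, Proposition 3.5]. Langer [La] gives a route through characteristic $p$. For bigness, Brunebarbe–Cadorel [BC] avoid asymptotic Hodge theory but rely on Boucksom's volume criterion [Bo].

### What is new

The new step is a maximum principle in a tube around a curve (Lemma 1). The statement of that lemma follows from [D] and [Bo], but I have not seen this proof of nefness before. With it, Theorem A needs no currents, $L^2$ estimates, vanishing theorems, limit mixed Hodge structures or $SL_2$-orbit theorem. The inputs are:

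* the Deligne–Schmid extension [S], which is needed to state the theorem;
* Griffiths' curvature formula and the Ahlfors–Schwarz lemma;
* two textbook facts [Laz]: nef plus ample is ample, and a nef line bundle with positive top self-intersection is big.

Theorem B and Example 1 also appear to be new.

The curvature computation in §3 goes back to Griffiths [G] and Zuo, and the use of the Schwarz lemma to bound flat sections is standard [S, SS]. The second assertion of Theorem A is an Arakelov inequality; compare [GGR, Lemma 3.17] and [B3]. The truncation in Lemma 1 is a standard device of pluripotential theory, and the barrier is in the spirit of Ueda [U].

## 2. A positivity lemma

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $Y$ be a projective manifold of dimension $m$ and $D=\{s=0\}$ an effective divisor. Put $\lambda=-\log|s|^2$, for a smooth metric on $\mathcal O(D)$ scaled so that $\lambda\ge2$. The form $dd^c\lambda$ on $Y\setminus D$ extends smoothly to $Y$.

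Let $P$ be a line bundle on $Y$. Call a smooth metric $h$ on $P|_{Y\setminus D}$ *mild* if
$$h=h_0e^{-\psi},\qquad h_0\text{ smooth on }Y,\qquad |\psi|=O(\log\lambda).$$
The choice of $h_0$ does not matter. Mildness is preserved by tensor products, duals, and pullback along morphisms whose image is not contained in $D$.

**Lemma 1.** *If $P$ has a mild metric with curvature $\omega\ge0$, then $P$ is nef and $P^m\ge\int_{Y\setminus D}\omega^m$.*

*Proof.* Let $\alpha$ be the curvature of $h_0$, so that $\omega=\alpha+dd^c\psi$.

**Nefness.** Suppose $P\cdot C<0$ for an irreducible curve $C$, with normalization $\tilde C$. Replace $Y$ by $Y\times\tilde C$ and $C$ by the graph of $\tilde C\to Y$. Then $C$ is smooth and of positive codimension. Since $\deg P|_C<0$, we can choose $h_0$ with $\alpha|_C<0$.

Let $\rho$ be the squared Riemannian distance to $C$, and put $\ell=-\log\rho$. Cover a thin tube $U=\{\rho\le\rho_0\}$ by finitely many relatively compact charts $(z,w)$ in which $C=\{w=0\}$. On $U\setminus(C\cup D)$ we have:

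* $\psi_{z\bar z}$ is bounded below by a positive constant, because $dd^c\psi\ge-\alpha$;
* $\lambda_{z\bar z}$ is bounded;
* $\ell_z$ and $\ell_{z\bar z}$ are bounded, because $\rho\asymp|w|^2$, while $\rho_z$ and $\rho_{z\bar z}$ still vanish to second order along $w=0$.

The first two derivatives of $\sqrt{1+t^2}$ are bounded. Hence there is $\varepsilon>0$ such that, for all $0<\delta\le\varepsilon$ and **all** $R\in\mathbb R$, the function
$$u=\psi-\delta\lambda-\varepsilon\sqrt{1+(\ell-R)^2}$$
satisfies $u_{z\bar z}>0$. So $u$ has no interior local maximum. It tends to $-\infty$ along $C\cup D$, and therefore attains its maximum on $\partial U$. There $\ell$ is constant and $\psi-\delta\lambda$ is bounded above. For fixed $\delta$ this gives
$$\max u\le-\varepsilon R+O(1)\qquad(R\to\infty).$$

Now fix a holomorphic disc centred on $C$ and not contained in $C\cup D$. Near its centre, $\ell\to\infty$ and $\lambda\le a\ell$ for some constant $a\ge1$. Evaluating $u$ at a point of the disc where $\ell=R$ gives
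$$\max u\ge-\delta aR-O(\log R).$$
For $\delta<\varepsilon/a$ these two bounds contradict each other.

**The inequality.** Return to the original $Y$. Choose an ample line bundle $A$ with Kähler curvature form $\kappa\ge dd^c\lambda$. For rational $\delta>0$ put $\beta=\alpha+\delta\kappa$. Since $P+\delta A$ is ample, $\beta+dd^cv>0$ for some smooth function $v$. Also
$$\beta+dd^c(\psi-\delta\lambda)\ge\omega\ge0 .$$

Let $\varphi$ be the regularized maximum of $\psi-\delta\lambda$ and $v-R$. It equals $v-R$ near $D$, so it is smooth on $Y$, and $\beta+dd^c\varphi\ge0$. Given a compact set $K\subset Y\setminus D$, we have $\varphi=\psi-\delta\lambda$ near $K$ once $R$ is large. Thus
$$(P+\delta A)^m=\int_Y(\beta+dd^c\varphi)^m\ge\int_K\omega^m .$$
Let $\delta\to0$ and let $K$ exhaust $Y\setminus D$. ∎

Clearing denominators extends the lemma to $\mathbb Q$-line bundles.

## 3. Proof of Theorem A

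Over $B$, the Hodge decomposition identifies $\mathcal V$ with $E$ as smooth bundles, and
$$\nabla=\nabla^h+\theta+\theta^*,$$
where $\nabla^h$ is the Chern connection of the Hodge metric on $E$. Flatness of $\nabla$ has two standard consequences [G; S, §7]. First, the endomorphisms $\theta(v)$ commute. Second, on a disc in $B$ with coordinate $z$, the curvature of $E$ is
$$[\xi^*,\xi],\qquad \xi=\theta(\partial_z).$$
Here we identify a form on the disc with its coefficient of $\frac{i}{2\pi}dz\wedge d\bar z$.

Let $\xi_p$ be the component $E^p\to E^{p-1}$ of $\xi$. Then $\det E^p$ has curvature $|\xi_p|^2-|\xi_{p+1}|^2$. Summing,
$$\det F^p\text{ has curvature }|\xi_p|^2,\qquad L\text{ has curvature }\omega:=|\xi|^2. \tag{1}$$
We may assume $c>0$, since otherwise $\theta=0$.

**Lemma 2.** *Let $S\subset\operatorname{End}E$ be a holomorphic subbundle over the disc that contains $\xi$ and commutes with $\xi$. Then $\det S$ has curvature at most $-|\xi|^2/c$.*

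*Proof.* Curvature decreases in subbundles. So, for an orthonormal basis $\eta_j$ of a fibre of $S$, the curvature of $\det S$ is at most
$$\sum_j\big\langle[[\xi^*,\xi],\eta_j],\eta_j\big\rangle=\sum_j\Big(|[\xi,\eta_j]|^2-|[\xi^*,\eta_j]|^2\Big)=-\sum_j|[\xi^*,\eta_j]|^2 .$$
If $\xi=0$ we are done. Otherwise take $\eta_1=\xi/|\xi|$. Let $H$ act on $E^p$ by $p-n/2$, so that $[\xi,H]=\xi$ and $|H|^2=c$. Then $\langle[\xi^*,\eta_1],H\rangle=\langle\eta_1,\xi\rangle=|\xi|$. By Cauchy–Schwarz, $|[\xi^*,\eta_1]|^2\ge|\xi|^2/c$. ∎

**Lemma 3.** *For any subbundle of $\mathcal V$ or $\operatorname{End}E$ over $X$, the Hodge metric on its determinant is mild along $Z$.*

*Proof.* Where $\xi\neq0$, apply Lemma 2 to the line spanned by $\xi$. This gives $(\log|\xi|^2)_{z\bar z}\ge|\xi|^2/c$. In a chart where $B=(\Delta^*)^k\times\Delta^{d-k}$, the Ahlfors–Schwarz lemma in each variable then shows that $\theta$ is bounded for the Poincaré metric.

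A nonzero multivalued flat section $e$ satisfies $\nabla^he=-(\theta+\theta^*)e$. So $\log|e|$ is Lipschitz for the Poincaré metric, with a constant independent of $e$. In a smaller polydisc, with $0\le\arg t_j<2\pi$, the Poincaré distance to a base point is $O(\log\lambda)$.

By definition, a frame of $\mathcal V$ is obtained from a flat frame by applying $\exp(-\frac1{2\pi i}\sum N_j\log t_j)$, where the $N_j$ are the commuting nilpotent logarithms of monodromy. This matrix and its inverse are polynomials in the $\log t_j$. Hence the Hodge metric $h$ on $\mathcal V$ satisfies
$$\lambda^{-a}h_0\le h\le\lambda^ah_0$$
for a smooth metric $h_0$ and a constant $a$. Bounds of this form pass to subbundles, quotients, sums, duals, tensor products and determinants. ∎

*Proof of Theorem A.* By local Torelli, $T$ is a subbundle of $\operatorname{End}E$. By Lemma 3, $M=-\det T$ has a mild metric. By Lemma 2 with $S=\theta(T)$, its curvature is at least $\omega/c$, which is positive on $B$. Lemma 1 shows that $M$ is nef and $M^d>0$. Hence $M$ is big.

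By (1), the mild metric on $cM-L$ has semipositive curvature, so $cM-L$ is nef too. ∎

The constant is sharp: on a modular curve, $c=\frac12$ and $M=2L$.

## 4. The boundary, and Theorem C

Theorems B and C involve $\Phi^0$, so we now recall the facts that define it [S, CK, CKS]. This section does not assume local Torelli.

Let $Z_I$ be a component of $\bigcap_{i\in I}Z_i$, with $Z_\emptyset=X$. Let $Z_I^*$ be the part lying on no other $Z_j$.

* At each $x\in X$, the filtration $F_x$ belongs to a limit mixed Hodge structure. The polarization $Q$ and the local $N_j$ are morphisms for it, with the usual Tate twists.
* The operator $N=\sum_{i\in I}N_i$ acts on $\mathcal V|_{Z_I}$, with constant matrix in the frames above. Its weight filtration $W$, centred at $n$, consists of subbundles.
* Each $\operatorname{Gr}^W_k\mathcal V$ inherits a logarithmic connection on $Z_I$ with nilpotent residues. Over $Z_I^*$ it is a polarizable integral variation of weight $k$. The period map of these variations is $\Phi^0$.

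It is also known that *$F^p\cap W_k$ has constant rank on all of $Z_I$*. Here is a short proof. Each $W_k$ is built from kernels and images of powers of $N$, so it is a mixed Hodge substructure at every $x\in Z_I$. The maps $Q$ and $N^{|k-n|}$ identify the dual of $\operatorname{Gr}^W_k$ with $\operatorname{Gr}^W_k(k)$. So $\dim\operatorname{Gr}_F^p\operatorname{Gr}^W_k$ is symmetric under $p\mapsto k-p$, and
$$\sum_{p\ge1}\dim(F^p_x\cap W_{k,x})=\sum_{j\le k}\tfrac j2\operatorname{rk}\operatorname{Gr}^W_j .$$
The right side is constant and each term on the left is upper semicontinuous. So each term is constant.

Consequently $W$ filters $E$ and $\operatorname{End}E$ by subbundles on $Z_I$, and $\operatorname{Gr}^WE$ is the extended Hodge bundle of the graded variation. Applying (1) and Lemma 3 to that variation, we find:
$$L|_{Z_I}\text{ has a mild metric with curvature }\omega_I=|d\Phi^0|^2. \tag{2}$$

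Let $Y$ be a closed irreducible subvariety with generic point in $Z_I^*$. Along all of $Y$ we use the filtration $W$ of $Z_I$, and *vertical* means that $\Phi^0$ is constant on $Y\cap Z_I^*$. Choose a resolution $f:Y'\to Y$ on which the preimage of $Y\setminus Z_I^*$ is a normal crossing divisor.

If $Y$ is vertical, the graded variation has zero Higgs field on $Y'$. Its monodromy then preserves the Hodge decomposition, the Hodge metric and a lattice, so it is finite. The local monodromies are unipotent, hence trivial. After replacing $Y'$ by a finite étale cover,
$$\text{each }f^*\operatorname{Gr}^W_kE^p\text{ is trivialized by flat sections.} \tag{3}$$

For a curve $C$, statements (2) and (3) and Lemma 1 give
$$L\cdot C=0\ \text{ if }C\text{ is vertical},\qquad L\cdot C>0\ \text{ otherwise}. \tag{4}$$

*Proof of Theorem C.* By (1) and Lemmas 1 and 3, each $\det F^p$ is nef and $L$ is big. The polarization gives $\det F^p\equiv\det F^{n+1-p}$ numerically. So $\Lambda$, $L-\Lambda$ and $2\Lambda-L$ are nef. Hence $\Lambda$ is big, and by (4) it has degree zero exactly on the vertical curves. These are components of $Z$.

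By Kodaira's lemma, $m_0\Lambda\sim A+G+G'$ with $A$ ample and $G,G'$ effective, where $G$ collects the vertical components. Since $\Lambda$ is positive on each component of $G'$, the divisor $k\Lambda+G'$ is nef for $k\gg0$. Then
$$(m_0+k)\Lambda-G\sim A+(k\Lambda+G')$$
is ample. ∎

## 5. Proof of Theorem B

For $x$ in a vertical subvariety, let $\gamma_k(x)$ be the image of $\theta(T_x)\cap W_k$ in $\operatorname{Gr}^W_k\operatorname{End}E_x$. Put $\gamma=\bigoplus_k\gamma_k$. By (3), $\gamma$ is a map from $Y'$ to a fixed Grassmannian of $d$-planes. It need not be continuous, because $\dim\gamma_k$ may jump.

**2 ⇔ 3.** If $C$ is not vertical, then $cM\cdot C\ge L\cdot C>0$. So it suffices to show that a vertical curve $C$ has $M\cdot C=0$ exactly when $\gamma$ is constant on it.

Work on the smooth cover $C'$ given by (3). Let $T_k$ be the kernel of the sheaf map $f^*T\to f^*(\operatorname{End}E/W_k)$. Then $T_k/T_{k-1}$ is a subsheaf of the trivial bundle $f^*\operatorname{Gr}_k^W\operatorname{End}E$. Its Plücker coordinates are sections of its dual determinant, not all zero. So it has degree $\le0$, with equality exactly when it is a constant subbundle.

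If $M\cdot C=0$, all these degrees vanish. The resulting constant subspaces lie in the $\gamma_k(x)$ and have total dimension $d$, so $\gamma$ is constant. Conversely, suppose $\gamma$ is constant. Then the maps defining the $T_k$ have constant rank, so $T_k/T_{k-1}$ is the constant bundle $\gamma_k$. Hence $M\cdot C=0$.

**1 ⇔ 2.** One direction is clear. Assume 2. By the Nakai–Moishezon criterion it suffices to prove $M^m\cdot Y>0$ for each subvariety $Y$ of dimension $m$. We use induction on $m$, the case $m=0$ being trivial.

*Suppose $Y$ is vertical.* The line bundle $f^*\det T$ lies in $\bigwedge^df^*\operatorname{End}E$, which by (3) has a filtration with trivial quotients. So it admits a nonzero map to $\mathcal O_{Y'}$. That is, $f^*M\sim G$ for some $G\ge0$. The effective cycle $f_*G$ represents $(\deg f)\,M\cdot Y$. It is nonzero, because condition 2 gives $M\cdot A^{m-1}\cdot Y>0$ for $A$ ample. By induction $M^{m-1}\cdot f_*G>0$, as required.

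*Suppose $\Phi^0$ has generic rank $r\ge1$ on $Y$.* By Griffiths [G, §9], the period map of the graded variation extends to a proper holomorphic map on a Zariski open subset of $Y'$. Its image is an analytic variety of dimension $r$. Over a small general ball $U$ in the image, the map is a proper submersion, and $f^*\omega_I$ is the pullback of a Kähler form $\omega_U$. The fibres $Y_u$ are projective by Chow's theorem, and $f$ is generically finite on a general one. By induction, $(f^*M)^{m-r}\cdot Y_u\ge1$.

Let $A$ be ample on $Y'$ and let $\delta>0$ be rational. Choose a Kähler form $\kappa$ representing $f^*M+\delta A$. Then $\int_{Y_u}\kappa^{m-r}\ge1$. By (2), Lemma 1 and Fubini's theorem,
$$(f^*L+f^*M+\delta A)^m\ \ge\ \int f^*\omega_I^{\,r}\wedge\kappa^{m-r}\ \ge\ \int_U\omega_U^r\ >0 .$$
The last integral does not depend on $\delta$, so $(L+M)^m\cdot Y>0$. Finally, $(c+1)M$ is the sum of the nef classes $L+M$ and $cM-L$. Hence $M^m\cdot Y>0$. ∎

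## 6. Comparison with the criterion of Green–Griffiths–Robles

On a connected fibre $A^0$ of $\Phi^0$, the map $\Phi^1$ of [GGR] records the extension classes of the $W_k/W_{k-2}$. It takes values in a compact torus.

At $x\in Z_I^*$, the surjection $T_x\to T_xZ_I^*$ has kernel spanned by the $t_i\partial_{t_i}$. The map $\theta$ sends these to multiples of the $N_i$, which have type $(-1,-1)$. Modulo the $N_i$, the element $\theta(v)\in W_0$ is the derivative of the limit Hodge filtration along $v$. So its class in weight $0$ is $d\Phi^0(v)$. When that class vanishes, its class in weight $-1$ is $d\Phi^1(v)$. Thus
$$\gamma_0=\operatorname{im}d\Phi^0,\qquad\gamma_{-1}=d\Phi^1(\ker d\Phi^0).$$

Assume, as in [GGR], that $\Phi^0$ has constant rank on the strata with a given weight filtration. Then $\gamma_{-1}$ is their Gauss map $\mathcal G(x)=d\Phi^1\big(T_x(A^0\cap Z_I^*)\big)$.

**Corollary.** *Assume local Torelli and this constant rank condition.*

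(a) *If every $\mathcal G$ is locally injective or finite-to-one, then $M$ is ample.*

(b) *Suppose each $A^0$ lies in one stratum $Z_I^*$ and is immersed by $\Phi^1$. Then $M$ is ample if and only if every $\mathcal G$ is finite-to-one.*

*Proof.* In (a), $\gamma_{-1}$ is nonconstant on every vertical curve, so Theorem B applies.

In (b), $\gamma_0$ is constant along $A^0$ by the constant rank theorem. Since $\Phi^1$ is an immersion, the part of $\gamma$ of weight $\le-2$ is spanned by the flat sections $N_i$. So $\gamma$ is constant on a curve exactly when $\mathcal G$ is. Since $A^0$ is projective, $\mathcal G$ is finite-to-one exactly when it contracts no curve. Apply Theorem B. ∎

Case (b) is the situation for which $\mathcal G$ is constructed in [GGR, (3.23)]. There the rank of $\Phi^0$ and the fibre dimension are constant along $A^0$, so $|I|$ is constant too. Their Lemma 3.24 treats injectivity of $d\mathcal G$ and finiteness of $\mathcal G$ as the same condition; finiteness is the one that characterizes ampleness. Immersivity of $\Phi^1$ is taken from their Lemma 3.11, but it does not follow from local Torelli.

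**Example 1 (the lower weights of $\gamma$ are needed).** Let $X=\overline M_{0,5}$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. It is the quintic del Pezzo surface. Let $Z$ be the union of its ten lines. These generate the cone of curves, and $M=-K_X$ is ample.

Let $\mathbb L$ be the symmetric square of the Legendre variation on $\mathbb P^1\setminus\{0,1,\infty\}$. It has unipotent local monodromy and a nowhere vanishing logarithmic Higgs field. With $x,y$ the two coordinates, take the variation
$$x^*\mathbb L\oplus y^*\mathbb L\oplus(x/y)^*\mathbb L .$$

A vector in $\ker\theta$ is killed by $d\log$ of each of $x$, $y$, $x-1$, $y-1$ and $x-y$. These functions generate the units of $B$ modulo constants, so the span of the five forms is $S_5$-invariant. The forms $d\log x$ and $d\log(y-1)$ generate $\Omega^1_X(\log Z)$ on $B$ and at the points $(0,y)$ with $y\ne0,\infty$. Every $S_5$-orbit meets this set, so local Torelli holds.

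On the exceptional curve $C$ over $(1,1)$, and at the nodes of $Z$, all three summands degenerate. The limit is Hodge–Tate with weights $0,2,4$, and $\Phi^0$ has rank $0$. On each of the other nine lines, one of $x$, $y$, $x/y$ is an isomorphism onto $\mathbb P^1$. Away from the nodes these lines have weight filtrations of a different type, and $\Phi^0$ has rank $1$.

So all hypotheses of [GGR, Theorem 1.18] hold, and $M$ is ample. But the weights along $C$ are all even, so $\Phi^1$ and $\mathcal G$ are constant on $C$.

**Example 2 (unipotence is needed).** The Shimura curve of discriminant $14$ has two elliptic points, both of order $2$. Let $C$ be a double cover branched at them, with involution $\iota$. It carries an $\iota$-equivariant weight two variation with $E=K_C\oplus\mathcal O\oplus T_C$ and tautological Higgs field. Let $X$ be the minimal resolution of $(C\times C)/(\iota,\iota)$, with exceptional divisor $Z$. Take the sum of the variations from the two factors.

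Let $(u,v)$ be coordinates at a fixed point in which $\iota=-1$. Up to exchanging $u$ and $v$, the functions $t=u^2$ and $w=v/u$ are coordinates on $X$. In the extension with residue eigenvalues in $[0,1)$, the two copies of $T_C$ have frames $u\partial_u$ and $u\partial_v$. So $\theta$ has the entries
$$\frac{du}{u}=\frac{dt}{2t},\qquad\frac{dv}{u}=w\,\frac{dt}{2t}+dw .$$
It is therefore injective on every fibre. Yet $M\cdot Z_i=-2$ by adjunction.
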